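\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Grosswald's bound for progressions and for prime primitive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Grosswald conjectured that the least primitive root modulo a prime $p>409$ is less than
$\sqrt p-2$. We prove two stronger assertions for large $p$. If $p>10^{44}$, then every
arithmetic progression modulo $p$ with at least $\sqrt p-3$ terms contains a primitive root.
If $p>10^{76}$, then there is a \emph{prime} primitive root less than $\sqrt p-2$. The second
result uses the recently announced zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions.
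\end{abstract}
\textit{AMS Codes: 11L40, 11A07, 11M26}

\section{Introduction}

Write $g(p)$ for the least primitive root modulo a prime $p$, and $\hat g(p)$ for the least prime
that is a primitive root. Burgess~\cite{Burgess} proved that $g(p)\ll p^{1/4+\epsilon}$, and
Grosswald~\cite{Grosswald} conjectured that
\begin{equation}\label{gross}
g(p)<\sqrt p-2\qquad(p>409).
\end{equation}
Cohen, Oliveira e Silva and Trudgian~\cite{COT} proved (\ref{gross}) for $p<2.5\times10^{15}$ and
for $p>3.67\times10^{71}$. McGown and Sorenson~\cite{MS} extended the first range to $10^{16}$. The
second was extended to $p\ge10^{56}$ by McGown and Trudgian~\cite{MT}, and to
$p>1.77\times10^{54}$ by Bagger~\cite{Bagger}.

The argument of~\cite{COT} applies to an interval in any position, whereas \cite{MT}
and~\cite{Bagger} treat intervals that begin at the origin. Our first theorem enlarges the range
of~\cite{Bagger} and holds in every position. By a \emph{progression with $N$ terms} we mean the
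residues $at+b$ modulo $p$, where $1\le t\le N$ and $p\nmid a$.

\begin{thm}\label{T:prog}
Let $p>10^{44}$ be prime. Every progression with at least $\sqrt p-3$ terms contains a primitive
root modulo $p$. In particular, $g(p)<\sqrt p-2$.
\end{thm}

For the remaining primes we lose only a constant factor.

\begin{cor}\label{C:all}
For every prime $p$, every progression with at least $2000\sqrt p$ terms contains a primitive root.
\end{cor}

It was also found in~\cite{COT} that $\hat g(p)<\sqrt p-2$ for $2791<p<2.5\times10^{15}$. McGown,
Trevi\~no and Trudgian~\cite{MTT} proved this for all $p>2791$, together with (\ref{gross}), on the
Generalised Riemann Hypothesis. The classical unconditional methods give only
$\hat g(p)\ll p^{3.1}$ --- see Ha~\cite{Ha}. Our second theorem supplies an upper range
for~$\hat g(p)$.

\begin{thm}\label{T:prime}
We have $\hat g(p)<\sqrt p-2$ for all primes $p>10^{76}$.
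\end{thm}

Theorem~\ref{T:prime} rests on the zero-free half-plane of the preprint~\cite{QRH}, stated below as
Theorem~\ref{T:QRH}. That such a half-plane gives $\hat g(p)<\sqrt p-2$ for sufficiently large $p$
follows by standard arguments (compare~\cite{Shoup}); our contribution is the explicit range.
Theorem~\ref{T:prog} and Corollary~\ref{C:all} do not use~\cite{QRH}.

In \S\ref{sec:burgess} we apply Burgess' method to many characters simultaneously. The characters
are supplied by the sieve in \S\ref{sec:sieve}. In \S\ref{sec:prime} we give a criterion for the
existence of a small prime primitive root. The calculations in \S\ref{sec:comp}, all of which can
be done by hand, complete the proofs.

\section{Burgess' method for many characters}\label{sec:burgess}

All characters are modulo $p$ and vanish at $0$. We call
\[
P(x)=1+\sum_{\chi\ne\chi_0}c_\chi\chi(x)
\]
a \emph{sieving function} if the $c_\chi$ are real, $c_{\bar\chi}=c_\chi$, and $P(x)\le0$ for every
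$x\in\F_p^*$ that is not a primitive root. Sums involving $c_\chi$ are always over
$\chi\neq\chi_0$. Let $F$ and $V$ be any numbers with
\begin{equation}\label{FV}
\sum_\chi|c_\chi|\le F,\qquad \sum_\chi c_\chi^2\le V .
\end{equation}

\begin{thm}\label{T:crit}
Let $p\ge10^{44}$. Suppose that some sieving function satisfies (\ref{FV}) with $25\le V\le F^2$ and
\begin{equation}\label{crit}
p^{1/4}\ge13.3\,F^3V^{1/2}.
\end{equation}
Then every progression with at least $\sqrt p-3$ terms contains a primitive root.
\end{thm}

The criteria of~\cite{MT} and~\cite{Bagger} have the shape $p\gg F^{16}$. Ours has the shape
$p\gg F^{12}V^2$, and in the critical cases $F$ is about $1100$ while $V$ is about $30$.

As in~\cite{MT} we work inside the proof of Burgess' inequality. The difference is that we sum over
the characters before squaring. The diagonal terms then involve $V$, and only the terms estimated
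by Weil's bound involve $F^2$. A similar division of terms occurs in~\cite{FKM}.

\begin{lem}\label{L:weil}
Let $m\ge2$, let $a_1,\dots,a_m\in\F_p$ be distinct, and let $\chi_1,\dots,\chi_m$ be non-principal
characters whose product is principal. Then
\[
\Bigl|\sum_{x\in\F_p}\chi_1(x+a_1)\cdots\chi_m(x+a_m)\Bigr|\le(m-2)\sqrt p+1 .
\]
\end{lem}

\begin{proof}
On putting $x=z^{-1}-a_m$ the sum becomes $\sum_{z\ne0}\prod_{t<m}\chi_t(1+(a_t-a_m)z)$. Weil's
theorem \cite[Theorem 5.41]{LN} bounds a complete sum of a product of non-principal characters at
$k$ linear forms with distinct roots by $(k-1)\sqrt p$. Apply it with $k=m-1$ and remove the term
$z=0$.
\end{proof}

For a positive integer $h<p$, define the real-valued function
\[
Q(x)=\sum_\chi|c_\chi|\sum_{\substack{0\le i,i'<h\\ i\ne i'}}\chi(x+i)\bar\chi(x+i').
\]

\begin{lem}\label{L:moment}
We have $\sum_{x\in\F_p}Q(x)^2\le2Vph^2+(2\sqrt p+1)F^2h^4$.
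\end{lem}

\begin{proof}
Expanding the square gives the sums
\[
\sum_{x}\chi(x+i)\bar\chi(x+i')\chi'(x+k)\bar\chi'(x+k')\qquad(i\ne i',\ k\ne k'),
\]
with weights $|c_\chi c_{\chi'}|$. Combine the factors belonging to equal shifts. If no principal
character results, then Lemma~\ref{L:weil} gives the bound $2\sqrt p+1$. If there are three
distinct shifts and a principal character results, then we have a sum with $m=2$ from which one
term is omitted, and this has modulus at most $2$.

The only other cases are $(k,k',\chi')=(i,i',\bar\chi)$ and $(k,k',\chi')=(i',i,\chi)$. Here the
sum is $p-2$, and these cases contribute at most $2ph^2\sum_\chi c_\chi^2$.
\end{proof}

We next count the points $x$ at which $Q(x)$ will be large. The first case in the following proof
goes back to Burgess' work on consecutive residues~\cite{Burgess63}. Kerr, Punch and
Trudgian~\cite{KPT} have recently removed the logarithm from Burgess' inequality for a single
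character; our count likewise loses no logarithm.

\begin{lem}\label{L:space}
Let $p\ge10^{44}$ and $b\in\Z$. Let $h,D\ge10^5\log p$ be integers with $H=hD\le\sqrt p$. As
$(r,v)$ runs over the pairs of integers with
\begin{equation}\label{pairs}
1\le v\le D,\qquad1\le r\le h(D-v),
\end{equation}
the residue $x=(b+r)v^{-1}$ takes at least $0.3039\,hD^2$ values outside
$\{0,-1,\dots,-(h-1)\}$.
\end{lem}

\begin{proof}
Consider the lattice $\mathcal L=\{(d,M)\in\Z^2:M\equiv bd \pmod p\}$, which has determinant $p$,
and the box $\mathcal B$ given by $|d|\le D$, $|M|\le HD$. Since $HD<p$, the origin is the only
point of $\mathcal L\cap\mathcal B$ with $d=0$. Distinct pairs with the same $v$ give distinct $x$.
If $(r,v)$ and $(r',v')$ give the same $x$, then
\begin{equation}\label{collide}
(v-v',\,rv'-r'v)\in\mathcal L\cap\mathcal B .
\end{equation}

Suppose first that $\mathcal L\cap\mathcal B$ lies on a line through the origin. Write the line as
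$d_0M=M_0d$ with $d_0\ge1$ and $\gcd(d_0,M_0)=1$. Then (\ref{collide}) implies the equality of
rational numbers
\[
\frac{d_0r+M_0}{v}=\frac{d_0r'+M_0}{v'} .
\]
Hence the pairs with $\gcd(d_0r+M_0,v)=1$ give distinct $x$. Each prime dividing $v$ excludes at
most one residue class of $r$. By inclusion--exclusion, each $v$ contributes at least
$h(D-v)\phi(v)/v-2^{\omega(v)}$ such pairs.

We have $\sum_{v\le D}2^{\omega(v)}\le D(1+\log D)$. Also $\sum_{m\le D/d}(D-dm)$ differs from
$D^2/(2d)$ by at most $D/2$, so that
\[
\sum_{v\le D}(D-v)\frac{\phi(v)}v=\sum_{d\le D}\frac{\mu(d)}d\sum_{m\le D/d}(D-dm)
\ge\frac3{\pi^2}D^2-D(1+\log D).
\]
The number of values of $x$ is therefore at least
\[
\frac3{\pi^2}hD^2-(h+1)D(1+\log D)>0.30394\,hD^2 .
\]

Now suppose that $\mathcal L\cap\mathcal B$ contains two independent vectors. Its convex hull is a
lattice polygon of area at most $4HD^2$, so by Pick's theorem it has at most $8HD^2/p+2$ points. At
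most $4HD^2/p+1$ of these have $d>0$.

Call $(r,v)$ \emph{bad} if some $(r',v')$ with $v'<v$ gives the same $x$. For a bad pair, divide
$(r-r',v-v')$ by the greatest common divisor of its entries, and call the result $(\rho,d)$. Then
$d>0$ and $\gcd(\rho,d)=1$. Dividing (\ref{collide}) by the same number, which is prime to $p$,
shows that $(d,M)\in\mathcal L\cap\mathcal B$, where $M=\rho v-rd$.

Fix $(d,M)$ and put $k=\gcd(d,M)$. Since $\gcd(\rho,d)=1$ we must have $\gcd(v,d)=k$. The
congruence $rd\equiv-M\pmod v$ then determines $r$ modulo $v/k$. Thus $(d,M)$ arises from at most
\[
\sum_{v\le D,\ k\mid v}\Bigl(\frac{Hk}v+1\Bigr)\le H(2+\log D)
\]
bad pairs. Since $H^2\le p$, the total number of bad pairs is at most
\[
(4D^2+hD)(2+\log D)\le5\times10^{-5}hD^2 .
\]
There are $hD(D-1)/2$ pairs in all, and those that are not bad give distinct $x$. In this case,
therefore, $x$ takes more than $0.49\,hD^2$ values.

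In either case, discarding $h$ values leaves at least $0.3039\,hD^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:crit}]
Put
\[
h=\bigl\lceil p^{1/4}V^{1/2}/F\bigr\rceil,\qquad D=\bigl\lfloor(\sqrt p-3)/h\bigr\rfloor .
\]
By (\ref{crit}) we have $h\ge13.3F^2V\ge332F^2$ and $F\le p^{1/12}/4$. It follows that
$20p^{1/6}\le h\le p^{1/4}+1$. Hence $D\ge p^{1/4}/2$ and $hD\ge(1-10^{-10})\sqrt p$, and
Lemma~\ref{L:space} applies.

Suppose that the theorem fails. Then, for some $b$ and some $a$ prime to $p$, none of the residues
$a(b+t)$ with $1\le t\le hD$ is a primitive root. Let $x=(b+r)v^{-1}$ be one of the values counted
in Lemma~\ref{L:space}. For $0\le i<h$ the residue
\[
av(x+i)=a(b+r+vi)
\]
is a non-zero term of this progression, so $P(av(x+i))\le0$. Write
$S_\chi=\sum_{0\le i<h}\chi(x+i)$. Summing over $i$ gives
$h+\sum_\chi c_\chi\chi(av)S_\chi\le0$, whence $\sum_\chi|c_\chi||S_\chi|\ge h$. By Cauchy's
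inequality,
\[
Q(x)=\sum_\chi|c_\chi|\bigl(|S_\chi|^2-h\bigr)\ge\frac{h^2}F-Fh\ge\frac{331}{332}\cdot\frac{h^2}F .
\]
Lemmas~\ref{L:space} and~\ref{L:moment} now give
\[
0.302\,\frac{ph^3}{F^2}\le\sum_{x\in\F_p}Q(x)^2\le2Vph^2+(2\sqrt p+1)F^2h^4 .
\]
On dividing by $ph^3/F^2$ and inserting the value of $h$, we obtain
\[
0.302\le\frac{2VF^2}h+\frac{(2\sqrt p+1)F^4h}p\le4.001\,\frac{F^3V^{1/2}}{p^{1/4}}
\le\frac{4.001}{13.3}<0.301,
\]
a contradiction.
\end{proof}

\section{A sieving inequality}\label{sec:sieve}

We use the sieve of~\cite[\S3]{COT}, but need more information about its coefficients. Let
$\ell_1<\dots<\ell_n$ be the primes dividing $p-1$. Choose $j\le n$ and put
\[
s=n-j,\qquad \delta=1-\sum_{j<i\le n}\frac1{\ell_i}.
\]
For a sieving function $P$, write $K(x)=\sum_\chi|c_\chi|\chi(x)$, which is real.

\begin{lem}\label{L:sieve}
If $\delta>0$, then there is a sieving function with
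\begin{equation}\label{norms}
\sum_\chi|c_\chi|=2^j\Bigl(2+\frac{s-1}\delta\Bigr)-1,\qquad
\sum_\chi c_\chi^2\le\Bigl(1+\frac{1-\delta}{\delta^2}\Bigr)\prod_{i\le j}\frac{\ell_i}{\ell_i-1}-1,
\end{equation}
and with $1+K(x)\ge-G$ for all $x\in\F_p^*$, where $G=2^j\max(0,\delta^{-1}-2)$. In particular,
\begin{equation}\label{E}
1+G+\sum_\chi|c_\chi|=2^j\max\Bigl(\frac s\delta,\ 2+\frac{s-1}\delta\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $R_i$ be the sum of the $\ell_i-1$ characters of order $\ell_i$. On $\F_p^*$ we have
$R_i=\ell_iI_i-1$, where $I_i$ is the indicator function of the $\ell_i$-th powers. Put
\[
P=\prod_{i\le j}\Bigl(1-\frac{R_i}{\ell_i-1}\Bigr)\cdot
\Bigl(1-\sum_{i>j}\frac{R_i}{\delta\ell_i}\Bigr).
\]
On $\F_p^*$ this is a positive constant times $\prod_{i\le j}(1-I_i)\cdot(1-\sum_{i>j}I_i)$, which
is positive only at primitive roots. Hence $P$ is a sieving function.

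The $\ell_i$ are distinct primes, so no character occurs twice when the product is expanded.
Therefore
\[
1+K=\prod_{i\le j}\Bigl(1+\frac{R_i}{\ell_i-1}\Bigr)\cdot
\Bigl(1+\sum_{i>j}\frac{R_i}{\delta\ell_i}\Bigr).
\]
Evaluating at $x=1$ and using $\sum_{i>j}(1-1/\ell_i)=s-1+\delta$ gives the first part
of~(\ref{norms}). The second part follows from
\[
1+\sum_\chi c_\chi^2=\prod_{i\le j}\Bigl(1+\frac1{\ell_i-1}\Bigr)\cdot
\Bigl(1+\sum_{i>j}\frac{\ell_i-1}{\delta^2\ell_i^2}\Bigr).
\]
Finally, $-1\le R_i\le\ell_i-1$. In the formula for $1+K$, the product over $i\le j$ thus lies in
$[0,2^j]$, and the last factor is at least $2-\delta^{-1}$.
\end{proof}

\section{Prime primitive roots}\label{sec:prime}

The following is the case of Dirichlet characters in \cite[Theorem 1.1]{QRH}. See Liu~\cite{Liu}
for an account of the proof and a slight sharpening.

\begin{thm}[OpenAI]\label{T:QRH}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>7/8$.
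\end{thm}

By the functional equation, all non-trivial zeros then lie in the strip $1/8\le\Re s\le7/8$. We
deduce the following criterion.

\begin{thm}\label{T:pcrit}
Let $P$ be a sieving function with $1+K\ge-G$ on $\F_p^*$, where $G\ge0$, and let
$E\ge1+G+\sum_\chi|c_\chi|$. If $10^{16}\le H\le\sqrt p$ and
\[
H^{1/8}>5+\frac{E(\log p-1)}8,
\]
then $\hat g(p)<H$.
\end{thm}

The proof adapts the positivity method of Odlyzko and Poitou for discriminants~\cite{Poitou}. We
add up the explicit formulae for all the characters in $P$, and the lower bound for $K$ then allows
us to discard every sum over primes.

We use Weil's explicit formula in the following form --- see \cite[Theorem 12.13]{MV}. Let $f$ be
real, even, continuous, piecewise smooth and compactly supported, and let
$\Phi(s)=\int_{-\infty}^\infty f(u)e^{(s-1/2)u}\,du$. Let $\chi$ be primitive of conductor $q$, with
$\chi(-1)=(-1)^\nu$ and $\nu\in\{0,1\}$. Then
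\begin{equation}\label{explicit}
\sum_\rho\Phi(\rho)=\mathbf 1_{q=1}\bigl(\Phi(0)+\Phi(1)\bigr)+f(0)\log q+J_\nu(f)
-2\Re\sum_{m\ge2}\frac{\Lambda(m)\chi(m)}{\sqrt m}f(\log m),
\end{equation}
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. Here, with $\psi=\Gamma'/\Gamma$,
\[
J_\nu(f)=f(0)\Bigl(\psi\bigl(\tfrac14+\tfrac\nu2\bigr)-\log\pi\Bigr)
+2\int_0^\infty\bigl(f(0)-f(u)\bigr)\frac{e^{-(1/2+\nu)u}}{1-e^{-2u}}\,du .
\]

Put $T=\log H$ and $y=H^{1/8}$, so that $y\ge100$. Let $w(u)=e^{u/8}$ on $[0,T/2]$ and $w(u)=0$
elsewhere, and let $\tilde w(u)=w(-u)$. The functions $A=w*\tilde w$ and
$B=w*w+\tilde w*\tilde w$ are even and non-negative. For $u\ge0$ they are given by
\[
A(u)=4\bigl(ye^{-u/8}-e^{u/8}\bigr)\quad(u\le T/2),\qquad
B(u)=e^{u/8}\min(u,T-u)\quad(u\le T),
\]
and they vanish for larger $u$.

\begin{lem}\label{L:test}
Let $\alpha$ and $c$ be real with $\alpha\ge|c|$, and let
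\[
f(u)=\frac{2\alpha A(u)-cB(u)}{\cosh(3u/8)} .
\]
Then $f(0)=8\alpha(y-1)$ and $J_\nu(f)\le-f(0)$. Moreover, $\Re\Phi(s)\ge0$ for
$1/8\le\Re s\le7/8$.
\end{lem}

\begin{proof}
Write $f_0=2\alpha A-cB$. The Fourier transform of $f_0$ is
$2\alpha|\hat w|^2-2c\Re(\hat w^2)$, which is non-negative. Since $f$ is real and even, this
transform equals $\Re\Phi$ on each of the lines $\Re s=1/8$ and $\Re s=7/8$. The function
$\Re\Phi$ is harmonic and tends to $0$ at infinity in the strip between these lines. The last
assertion therefore follows from the maximum principle.

We have $|A'|\le(y+1)/2$ and $|B'|\le y$, so $|f_0'|\le\alpha(2y+1)\le0.26f(0)$. Also
$1-1/\cosh(3u/8)\le3u/16$ for $u\ge0$. Hence $f(0)-f(u)\le0.45f(0)u$, and
\[
J_\nu(f)\le f(0)\Bigl(\psi\bigl(\tfrac14+\tfrac\nu2\bigr)-\log\pi
+0.9\sum_{k\ge0}\bigl(2k+\tfrac12+\nu\bigr)^{-2}\Bigr).
\]
The factor in parentheses is at most $-4.22-1.14+3.87$ when $\nu=0$, and at most
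$-1.08-1.14+0.58$ when $\nu=1$. Both numbers are less than $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pcrit}]
Suppose that no prime less than $H$ is a primitive root. Then no prime power $m<H$ is a primitive
root either, so $P(m)\le0$ for all such $m$.

Apply (\ref{explicit}) with the function of Lemma~\ref{L:test}, taking $(\alpha,c)=(1+G,1)$ for
$\zeta(s)$, and $(\alpha,c)=(|c_\chi|,c_\chi)$ for each $\chi\ne\chi_0$. Add the real parts of these
identities. By Theorem~\ref{T:QRH} and Lemma~\ref{L:test}, the zeros contribute a non-negative
amount to the left side. On the right side the sums over $m$ combine to give
\[
-2\sum_{m<H}\frac{\Lambda(m)}{\sqrt m\,\cosh(\frac38\log m)}
\Bigl\{2A(\log m)\bigl(1+G+K(m)\bigr)-B(\log m)P(m)\Bigr\}\le0 .
\]
For $\zeta(s)$ we have $\Phi(0)+\Phi(1)=4\int_0^\infty(2(1+G)A-B)\kappa\,du$, where
$\kappa(u)=\cosh(u/2)/\cosh(3u/8)$. Using the bound for $J_\nu(f)$, we conclude that
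\begin{equation}\label{sum}
4\int_0^\infty B\kappa\,du\le8(1+G)\int_0^\infty A\kappa\,du+8(y-1)(\log p-1)\sum_\chi|c_\chi| .
\end{equation}

Now $e^{u/8}-1\le\kappa(u)\le e^{u/8}$ for $u\ge0$. Since $B=w*w$ on $[0,\infty)$,
\[
\int_0^\infty B\kappa\,du\ge\Bigl(\int we^{u/8}\,du\Bigr)^2-\Bigl(\int w\,du\Bigr)^2
=16(y-1)^2-64(\sqrt y-1)^2\ge16(y-1)(y-5).
\]
Since $2T=16\log y\le15(y-1)$ and $2T\le\log p$,
\[
\int_0^\infty A\kappa\,du\le2Ty-16(y-1)\le(y-1)(2T-1)\le(y-1)(\log p-1).
\]
Inserting these estimates in (\ref{sum}) gives $64(y-5)\le8E(\log p-1)$, contrary to hypothesis.
\end{proof}

\section{Computational results}\label{sec:comp}

Let $q_i$ be the $i$-th prime and let $n=\omega(p-1)$. Then $\ell_i\ge q_i$ and
$p>\Pi_n:=q_1\cdots q_n$. We shall use
\[
\Pi_{29}>2.79\times10^{44},\quad \Pi_{30}>3.16\times10^{46},\quad \Pi_{35}>10^{57},\quad
\Pi_{44}>1.98\times10^{77},\quad \Pi_{47}>10^{84}.
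\]
For $n\le63$ we take $j=\min(4,n)$ in Lemma~\ref{L:sieve}. Then
$\prod_{i\le j}\ell_i/(\ell_i-1)\le35/8$ and $\delta\ge1-\sigma_n$, where
$\sigma_n=\sum_{5\le i\le n}1/q_i$. Rounded upwards, the values that we need are
\begin{gather*}
\sigma_{28}\le0.6556,\qquad \sigma_{29}\le0.6648,\qquad \sigma_{34}\le0.7037,\\
\sigma_{43}\le0.7576,\qquad \sigma_{46}\le0.7729,\qquad \sigma_{63}\le0.8400 .
\end{gather*}
For $s\ge1$ the right sides of (\ref{norms}) and (\ref{E}) are non-decreasing in $s$ and
non-increasing in $\delta$. For $s=0$ they are at most $16$. In each range of $n$ it is therefore
enough to consider the largest value.

\begin{proof}[Proof of Theorem~\ref{T:prime}]
Take $H=\sqrt p-2$ in Theorem~\ref{T:pcrit}. It suffices to find an upper bound $E$ for (\ref{E})
such that
\begin{equation}\label{star}
p^{1/16}>6+\frac{E(\log p-1)}8 .
\end{equation}
For $n\le63$, Table~\ref{tab:prime} verifies (\ref{star}) at a lower bound $p_0$ for $p$. This is
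enough, because $(p^{1/16}-6)/(\log p-1)$ increases for $p\ge10^{76}$.

\begin{table}[ht]
\caption{Verification of (\ref{star}) for $p>10^{76}$ and $n\le63$.}\label{tab:prime}
\centering
\begin{tabular}{cccccc}
\hline\hline
Range of $n$ & $\delta\ge$ & $E$ & $p_0$ & Right side at $p_0$ & $p_0^{1/16}$\\ \hline
$[1,43]$  & $0.2424$ & $2575$ & $10^{76}$           & $<56020$  & $>56230$\\
$[44,46]$ & $0.227$  & $2961$ & $1.98\times10^{77}$ & $<65600$  & $>67700$\\
$[47,63]$ & $0.16$   & $5900$ & $10^{84}$           & $<142000$ & $>177000$\\
\hline\hline
\end{tabular}
\end{table}

For $n\ge64$ take $j=\lceil n/8\rceil$, so that $j\ge\sqrt n$. Rosser's inequality
$q_i>i\log i$~\cite{Rosser} gives
\[
1-\delta\le\int_j^n\frac{dt}{t\log t}\le\log2<0.7 .
\]
Thus (\ref{E}) is at most $2^jn/\delta$, and we may take $E=7n2^{n/8}$. Since $\Pi_{47}>e^{188}$
and $q_{48}>e^4$, we have $p>e^{4n}$. Hence
\[
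\frac{p^{1/16}}{\log p}>\frac{e^{n/4}}{4n}>\frac{7n2^{n/8}}8=\frac E8 .
\]
The second inequality holds at $n=64$, and the ratio of its two sides increases with $n$. As
$E>48$, this proves (\ref{star}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:prog}]
For $n\le43$, Table~\ref{tab:prog} gives values of $F$ and $V$ permitted by (\ref{norms}) and
verifies (\ref{crit}). The last column uses $p>\max(10^{44},\Pi_n)$.

\begin{table}[ht]
\caption{Verification of (\ref{crit}) for $p>10^{44}$ and $n\le43$.}\label{tab:prog}
\centering
\begin{tabular}{cccccc}
\hline\hline
Range of $n$ & $\delta\ge$ & $F$ & $V$ & $13.3F^3V^{1/2}$ & $p^{1/4}$\\ \hline
$[1,28]$  & $0.344$ & $1101$ & $28$ & $<9.4\times10^{10}$ & $>10^{11}$\\
$29$      & $0.335$ & $1178$ & $30$ & $<1.2\times10^{11}$ & $>1.29\times10^{11}$\\
$[30,34]$ & $0.296$ & $1600$ & $39$ & $<3.5\times10^{11}$ & $>4.2\times10^{11}$\\
$[35,43]$ & $0.242$ & $2544$ & $61$ & $<1.8\times10^{12}$ & $>10^{14}$\\
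\hline\hline
\end{tabular}
\end{table}

If $n\ge44$, then $p>10^{77}$, and the numerical inequality (\ref{star}), whose proof did not use
Theorem~\ref{T:QRH}, gives $p^{1/16}>21E$. We may take $F=E$ and $V=E^2$ in (\ref{FV}), and then
(\ref{crit}) holds.

Theorem~\ref{T:crit} now gives the first assertion. Applying it to the progression $1,2,3,\dots$
gives $g(p)\le\lceil\sqrt p-3\rceil<\sqrt p-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:all}]
By Theorem~\ref{T:prog} we may suppose that $p\le10^{44}$, so that $n\le28$. Take $j=\min(3,n)$ in
Lemma~\ref{L:sieve}. Then $\delta\ge1-\frac17-\sigma_{28}>0.2015$, and
$\sum_\chi|c_\chi|\le968$.

Let $M=\lceil970\sqrt p\rceil$, and consider the $2M-1\le2000\sqrt p$ residues $a(b+t)$ with
$|t|<M$. If $2M-1\ge p$, then these include every residue. Otherwise we use the smoothed
P\'olya--Vinogradov inequality (compare~\cite{LPS}). For $\chi\ne\chi_0$, Gauss sums and Parseval's
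identity give
\[
\Bigl|\sum_{u,v=1}^M\chi(b+u-v)\Bigr|
\le\frac1{\sqrt p}\sum_{k\bmod p}\Bigl|\sum_{u=1}^Me^{2\pi iku/p}\Bigr|^2=M\sqrt p .
\]
Hence
\[
\sum_{u,v=1}^MP\bigl(a(b+u-v)\bigr)\ge M^2-968M\sqrt p>M .
\]
The terms with $b+u-v\equiv0$ contribute at most $M$, since $P(0)=1$. So $P$ is positive at some
non-zero term of the progression, and this term is a primitive root.
\end{proof}

\section{Conclusion}

We have not proved Grosswald's conjecture: the results above, with~\cite{MS}, say nothing about
(\ref{gross}) for $10^{16}<p\le10^{44}$. Refining the constants in Theorem~\ref{T:crit} would
shorten this range but would not remove it. Near $10^{16}$ the inequality (\ref{crit}) asks that
$F^3V^{1/2}$ be at most about $750$, whereas the sieve of \S\ref{sec:sieve} has $F>100$ when $p-1$
is divisible by the first thirteen primes.

The proof of Theorem~\ref{T:prog} makes no use of the fact that $[1,\sqrt p\,]$ contains all the
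divisors of its members. This additional structure may be needed to reach the remaining primes.

\end{document}
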